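\documentclass[12pt]{amsart}

\usepackage{times}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\title[Sharp bounds for components of tensor products]
{Sharp bounds for the dimensions \\ of components of tensor products \\ with applications to Beurling-Fourier algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\VN}{VN}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
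\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\begin{document}

\begin{abstract}
We find the exact maximum of the relative dimension of an isotypic component in a tensor product of two irreducible representations of $\GL(n)$ with given widths. This is the optimal form of an inequality of Collins, Lee and \'Sniady. For each individual pair of representations we also determine the largest isotypic component, the largest irreducible component and the largest multiplicity, up to factors depending only on $n$. We extend the inequality to all simple Lie groups, with the best exponent in each type, and apply the results to Beurling-Fourier algebras.
\end{abstract}

\keywords{tensor products of representations, Littlewood-Richardson measure, Horn polytope, Beurling-Fourier algebras}
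\subjclass[2020]{05E10 (Primary) 22E46, 43A30, 53D20 (Secondary)}

\maketitle

\section{Introduction}

\subsection{The main problem for linear groups $\GL(n)$}
Let $\lambda,\mu$ be irreducible representations of $\GL(n)$, $n\geq2$, identified with their highest weights. \emph{What fraction of $\lambda\otimes\mu$ can a single isotypic component occupy?}

Write $d_\lambda$ for the dimension of $\lambda$, and $c_{\lambda,\mu}^\nu$ for the multiplicity of $\nu$ in $\lambda\otimes\mu$. The fractions in question,
$$P_{\lambda,\mu}(\nu):=\frac{c_{\lambda,\mu}^\nu\ d_\nu}{d_\lambda\ d_\mu},$$
are the atoms of the \emph{Littlewood-Richardson measure}. Its support is the set $S(\lambda,\mu):=\{\nu:c_{\lambda,\mu}^\nu>0\}$.

Collins, Lee and \'Sniady \cite{CLS} bounded the atoms in terms of the \emph{widths} $N=\lambda_1-\lambda_n$ and $M=\mu_1-\mu_n$. They proved that
\begin{equation}
\label{eq:CLS}
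P_{\lambda,\mu}(\nu)\leq C_n\left(\frac1N+\frac1M\right)
\end{equation}
with an unspecified constant $C_n$, and that the exponent is attained along a particular family of pairs. We know of no later improvement of \eqref{eq:CLS}.

\subsection{The main result for linear groups $\GL(n)$}
Our main result gives the best bound that can be expressed through $n$, $N$ and $M$.

\begin{theorem}
\label{thm:main}
Let $\lambda,\mu,\nu$ be irreducible representations of\/ $\GL(n)$, and let $N=\lambda_1-\lambda_n$, $M=\mu_1-\mu_n$. Then
\begin{equation}
\label{eq:main}
P_{\lambda,\mu}(\nu)\leq 1-\frac{N}{N+n-1}\cdot\frac{M}{M+n-1}.
\end{equation}
Equality is attained for every $n\geq2$ and all $N,M\geq0$. In particular, the smallest constant for which \eqref{eq:CLS} holds is $C_n=n-1$.
\end{theorem}

The inequality is proved in Section \ref{sec:proof-main} and its optimality in Section \ref{sec:saturation}.

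\subsection{The largest atom for a prescribed pair}
For most pairs the atoms are much smaller than any bound in terms of the widths can show. The next theorem gives the true order of the largest atom for \emph{every} pair. We write $X\asymp Y$ if $X/Y$ lies between two positive constants depending only on the group.

Given an integer $t\geq0$, cut the sequence $\lambda_1,\dots,\lambda_n$ at each place where $\lambda_i-\lambda_{i+1}\geq t$, and let $p=(p_1,\dots,p_a)$ be the lengths of the pieces. Obtain $q=(q_1,\dots,q_b)$ from $\mu$ in the same way. Put
\begin{equation}
\label{eq:r}
r_t:=\begin{cases}
0 & \text{if $a=1$ or $b=1$,}\\
\min(p_1,p_2,q_1,q_2) & \text{if $a=b=2$,}\\
n-1-\sum_{i,j}\max(p_i+q_j-n,0) & \text{otherwise.}
\end{cases}
\end{equation}
For $1\leq k\leq n-1$ let $t_k$ be the largest $t$ with $r_t\geq k$.

\begin{theorem}
\label{thm:pair}
For all irreducible representations $\lambda,\mu$ of\/ $\GL(n)$,
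$$\frac{1}{|S(\lambda,\mu)|}\leq\max_\nu P_{\lambda,\mu}(\nu)\leq\frac{2^{n(n-1)}}{|S(\lambda,\mu)|}
\quad\text{and}\quad
|S(\lambda,\mu)|\asymp\prod_{k=1}^{n-1}(1+t_k).$$
\end{theorem}

\begin{corollary}
\label{cor:gaps}
Suppose that $\max_i(\lambda_i-\lambda_{i+1})\leq\max_i(\mu_i-\mu_{i+1})$. Then, with a constant $C'_n$ depending only on $n$,
$$P_{\lambda,\mu}(\nu)\leq C'_n\prod_{i=1}^{n-1}\frac1{1+\lambda_i-\lambda_{i+1}}.$$
\end{corollary}

\subsection{Irreducible components and special linear groups $\SL(n)$}
The bounds above hold verbatim for $\SL(n)$, see Section \ref{subsec:gl}. They also bound the relative dimension of an \emph{irreducible} component, which is the subject of \cite[Corollary 1.2]{CLS}. This quantity too can be determined for every pair. Put
$$\nu_i^+:=\min_{k+l=i+1}(\lambda_k+\mu_l),\qquad \nu_j^-:=\max_{k+l=n+j}(\lambda_k+\mu_l),$$
where $1\leq k,l\leq n$, and let $D(\lambda,\mu):=\prod_{i<j}(1+\nu_i^+-\nu_j^-)$.

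\begin{theorem}
\label{thm:irreducible}
For all irreducible representations $\lambda,\mu$ of\/ $\GL(n)$ or $\SL(n)$,
$$\max_{\nu\in S(\lambda,\mu)}d_\nu\asymp D(\lambda,\mu),\qquad
\max_\nu c_{\lambda,\mu}^\nu\asymp\frac{d_\lambda\ d_\mu}{D(\lambda,\mu)\prod_k(1+t_k)}.$$
\end{theorem}

\subsection{The case of other simple groups}
Theorem \ref{thm:pair} has a version for every semisimple group (Proposition \ref{prop:support}), and it yields the optimal analogue of \eqref{eq:CLS} in each type. Let $\norm{\lambda}$ be the largest coordinate of $\lambda$ in the basis of fundamental weights.

\begin{theorem}
\label{thm:simple}
Let $G$ be a simply connected complex simple Lie group, and define $\kappa$ by the table
$$\begin{array}{c|c|c|c|c}
G & A_\ell,\ D_\ell & B_\ell,\ C_\ell\ (\ell\geq2),\ G_2,\ E_6 & E_7 & F_4,\ E_8\\ \hline
\kappa & 1 & 2 & 3 & 4
\end{array}$$
There is a constant $C_G$ such that for all irreducible $\lambda,\mu,\nu$
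\begin{equation}
\label{eq:simple}
P_{\lambda,\mu}(\nu)\leq C_G\big(1+\min(\norm\lambda,\norm\mu)\big)^{-\kappa}.
\end{equation}
For no $G$ can the exponent $\kappa$ be increased.
\end{theorem}

By the unitary trick, all these statements hold equally for $U(n)$, $\SU(n)$ and the other compact forms. Apart from Theorem \ref{thm:main}, we do not claim that the multiplicative constants are optimal.

\subsection{Applications to Beurling-Fourier algebras}
For a compact group $K$ and $\alpha\geq0$, the \emph{Beurling-Fourier algebra} $A(K,\omega_\alpha)$ with the dimension weight of order $\alpha$ consists of the continuous functions $f$ with
$$\sum_{\pi\in\widehat K}d_\pi^{1+\alpha}\,\big\Vert\widehat f(\pi)\big\Vert_1<\infty.$$
Inequality \eqref{eq:CLS} was motivated by the work of Ghandehari, Lee, Samei and Spronk \cite{GLSS}. Together, \cite{CLS,GLSS} show that $A(\SU(n),\omega_\alpha)$ is completely isomorphic to an operator algebra if $\alpha>\frac{n^2-1}{2}$. We lower this threshold for all $n\geq3$, asymptotically by half, and we treat the other simple groups.

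\begin{theorem}
\label{thm:BF}
The algebra $A(K,\omega_\alpha)$ is completely isomorphic to an operator algebra in each of the following cases:
\begin{enumerate}
\item $K=\SU(n)$ and $\alpha>\lfloor n^2/4\rfloor+\frac12$;
\item $K$ is a compact connected simple Lie group and $\alpha>\frac{\dim K}{2\kappa}$.
\end{enumerate}
\end{theorem}

We do not determine the exact thresholds.

\subsection{Viewpoint of representation theory and related work}
The proof in \cite{CLS} estimates the distribution of $\nu_1$ by means of Gelfand-Tsetlin patterns. For Theorem \ref{thm:main} we instead place the isotypic component inside an eigenspace of the Casimir operator, and degenerate this operator to a tensor product of two root vectors. For bounds on eigenspaces of single group elements, see \cite{GLM,Ret}.

Theorem \ref{thm:pair} rests on a doubling argument, in the spirit of Okounkov's log-concavity of multiplicities \cite{Oko}. The number $r_t$ is the dimension of a Horn polytope or, equivalently, the rank of a product of two flag varieties. Such ranks were studied by Panyushev \cite{Pan}, whose reduction to a linear action we use. The generic irreducibility behind \eqref{eq:r} is a unitary relative of a theorem of Simpson \cite{Sim}. The largest Littlewood-Richardson coefficient is studied in \cite{PPY,PS} in a different regime: there the partitions vary and only their sizes are fixed.

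\subsection{Organization of the paper}
Section \ref{sec:rep} fixes the notation. Section \ref{sec:root} contains the estimate for root vectors from which inequality \eqref{eq:main} is deduced in Section \ref{sec:proof-main}. Section \ref{sec:support} relates the largest atom to the dimensions of Horn polytopes, and Section \ref{sec:horn} computes these dimensions. The remaining results are proved in Section \ref{sec:remaining}, and optimality is discussed in Section \ref{sec:saturation}.

\section{Representation theory of linear and semisimple groups}
\label{sec:rep}

\subsection{Semisimple groups}
Let $G$ be a simply connected complex semisimple group of rank $\ell$, with positive roots $\Phi^+$, simple roots $\alpha_i$ and fundamental weights $\varpi_i$, numbered as in \cite{Bou}. For a dominant weight $\lambda=\sum_i x_i(\lambda)\varpi_i$ let $V_\lambda$ be the irreducible module, and let $\supp\lambda=\{i:x_i(\lambda)>0\}$. Weyl's dimension formula gives
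\begin{equation}
\label{eq:weyl}
d_{\lambda+\lambda'}\geq d_\lambda,\qquad d_{k\lambda}\leq k^{|\Phi^+|}\,d_\lambda
\end{equation}
for dominant $\lambda,\lambda'$ and integers $k\geq1$.

Recall that $\lambda+\mu\in S(\lambda,\mu)$, and that each element of $S(\lambda,\mu)$ is the sum of $\lambda$ and a weight of $V_\mu$. The next fact is also well known.

\begin{lemma}
\label{lem:semigroup}
If $\nu'\in S(\lambda',\mu')$, then $c_{\lambda+\lambda',\mu+\mu'}^{\nu+\nu'}\geq c_{\lambda,\mu}^\nu$.
\end{lemma}

\begin{proof}
Let $U$ be a maximal unipotent subgroup. The graded ring
$$\C[G/U\times G/U]\cong\bigoplus_{\lambda,\mu}V_\lambda\otimes V_\mu$$
is a domain. Multiplication by a highest weight vector of weight $\nu'$ in $V_{\lambda'}\otimes V_{\mu'}$ is therefore injective, and it preserves highest weight vectors.
\end{proof}

\subsection{Linear groups}
\label{subsec:gl}
All $\nu$ occurring in a product $\lambda\otimes\mu$ for $\GL(n)$ have the same sum of coordinates, so their restrictions to $\SL(n)$ are pairwise inequivalent. Thus $\GL(n)$ and $\SL(n)$ have the same Littlewood-Richardson measures, with $x_i(\lambda)=\lambda_i-\lambda_{i+1}$. Here $d_\lambda=\prod_{i<j}\frac{\lambda_i-\lambda_j+j-i}{j-i}$.

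The restriction of $V_\lambda$ to $\GL(n-1)$ is the multiplicity-free sum of the modules $V_\tau$ with
$$\lambda_1\geq\tau_1\geq\lambda_2\geq\dots\geq\tau_{n-1}\geq\lambda_n.$$
We abbreviate this condition to $\tau\prec\lambda$.

\section{The kernel of a root vector}
\label{sec:root}

Let $E_{ij}\in\mathfrak{gl}(n)$ be the matrix units. Those with $i\neq j$ are conjugate under $\GL(n)$, so their kernels on $V_\lambda$ have a common dimension $k_\lambda$. The aim of this section is the following estimate.

\begin{proposition}
\label{prop:kernel}
For each irreducible representation $\lambda$ of\/ $\GL(n)$, $n\geq2$,
$$k_\lambda\leq\frac{n-1}{\lambda_1-\lambda_n+n-1}\ d_\lambda.$$
\end{proposition}

The proof is given in Section \ref{subsec:proof-kernel}, after an elementary lemma.

\subsection{An estimate for a mean value}

\begin{lemma}
\label{lem:mean}
Let $m\geq1$, let $0\leq h\leq b_1\leq\dots\leq b_m$ be integers, and let $\bar b$ be the arithmetic mean of the $b_j$. Let $u\in\{0,\dots,h\}$ be random, with probabilities proportional to $f(u)=\prod_{j=1}^m(b_j+j-u)$. Then $\E u\leq\bar b/(m+2)$.
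\end{lemma}

\begin{proof}
The function $\phi(y)=\log(1-1/y)$ is concave for $y>1$. Hence, for $0\leq u<h$,
\begin{align*}
\log\frac{f(u+1)}{f(u)}&=\sum_j\phi(b_j+j-u)\\
&\leq\sum_j\phi(\bar b+j-u)+\sum_j\phi'(\bar b+j-u)\,(b_j-\bar b).
\end{align*}
In the last sum the first factor decreases with $j$, while the second is nondecreasing and has mean zero. By Chebyshev's sum inequality this sum is at most $0$. The preceding sum telescopes, and we get
$$(\bar b+m-u)\,f(u+1)\leq(\bar b-u)\,f(u).$$
Multiply by $u+1$, sum over $0\leq u<h$, and add the nonnegative term $(h+1)(\bar b-h)f(h)$ on the right. The result is
$$\E\big[u(\bar b+m+1-u)\big]\leq\E\big[(u+1)(\bar b-u)\big],$$
which simplifies to $(m+2)\,\E u\leq\bar b$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:kernel}}
\label{subsec:proof-kernel}

\begin{proof}
Put $N=\lambda_1-\lambda_n$. For $n=2$ we have $k_\lambda=1$ and $d_\lambda=N+1$. Let $n\geq3$. Since $E_{12}\in\mathfrak{gl}(n-1)$, the branching rule and induction give
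$$k_\lambda=\sum_{\tau\prec\lambda}k_\tau\leq\sum_{\tau\prec\lambda}\frac{(n-2)\,d_\tau}{\tau_1-\tau_{n-1}+n-2}.$$
As $d_\lambda=\sum_{\tau\prec\lambda}d_\tau$, it suffices to prove
\begin{equation}
\label{eq:fibre}
\sum\frac{(n-2)\,d_\tau}{\tau_1-\tau_{n-1}+n-2}\leq\frac{n-1}{N+n-1}\sum d_\tau,
\end{equation}
where both sums run over the $\tau\prec\lambda$ with prescribed $\tau_2,\dots,\tau_{n-2}$.

The free variables $u=\lambda_1-\tau_1$ and $v=\tau_{n-1}-\lambda_n$ range independently over the integers of $[0,\lambda_1-\lambda_2]$ and $[0,\lambda_{n-1}-\lambda_n]$. Put $m=n-3$, and for $1\leq j\leq m$ put
$$b_j=\lambda_1-\tau_{j+1},\qquad b'_j=\tau_{n-1-j}-\lambda_n.$$
Up to a positive factor independent of $u$ and $v$, the dimension $d_\tau$ equals
$$(N+n-2-u-v)\ \prod_{j=1}^m(b_j+j-u)\ \prod_{j=1}^m(b'_j+j-v).$$
The first factor is the denominator on the left of \eqref{eq:fibre}. Regard $u$ and $v$ as random variables whose probabilities are proportional to the two products. Then \eqref{eq:fibre} reads
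$$(n-2)(N+n-1)\leq(n-1)(N+n-2-\E u-\E v),$$
that is, $\E u+\E v\leq N/(n-1)$.

For $n=3$ both variables are uniform and $\E u+\E v=N/2$. For $n\geq4$ the sequences $(b_j)$ and $(b'_j)$ are nondecreasing, with $b_1\geq\lambda_1-\lambda_2$ and $b'_1\geq\lambda_{n-1}-\lambda_n$. Their arithmetic means add up to $N$. Since $m+2=n-1$, two applications of Lemma \ref{lem:mean} finish the proof.
\end{proof}

\section{Proof of the main result}
\label{sec:proof-main}

\begin{proof}[Proof of inequality \eqref{eq:main}]
The Casimir element $Z=\sum_{i,j}E_{ij}E_{ji}$ acts by a scalar on each irreducible module. On $V_\lambda\otimes V_\mu$ it acts as $Z\otimes1+1\otimes Z+2\Omega$, where
$$\Omega=\sum_{i,j}E_{ij}\otimes E_{ji}.$$
So $\Omega$ acts by a scalar $z$ on the isotypic component of $\nu$, and
$$c_{\lambda,\mu}^\nu\,d_\nu\leq d_\lambda d_\mu-\operatorname{rank}(\Omega-z).$$

Conjugate the \emph{first} tensor factor by $g_s=\diag(s,1,\dots,1,s^{-1})$. This multiplies $E_{1n}$ by $s^2$, and every other $E_{ij}$ by a smaller power of $s$. Therefore
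$$\lim_{s\to\infty}s^{-2}\,(g_s\otimes1)(\Omega-z)(g_s\otimes1)^{-1}=E_{1n}\otimes E_{n1}.$$
The rank cannot increase in a limit, so
$$\operatorname{rank}(\Omega-z)\geq(d_\lambda-k_\lambda)(d_\mu-k_\mu)\geq\frac{N\,d_\lambda}{N+n-1}\cdot\frac{M\,d_\mu}{M+n-1},$$
by Proposition \ref{prop:kernel}. This gives \eqref{eq:main}.
\end{proof}

\section{Littlewood-Richardson measure and its support}
\label{sec:support}

In this section $G$ is simply connected and semisimple. For subsets $I,J$ of $\{1,\dots,\ell\}$, let $E(I,J)$ be the real span of all vectors
$$\lambda+\mu-\nu\qquad\text{with }\supp\lambda\subseteq I,\quad\supp\mu\subseteq J,\quad\nu\in S(\lambda,\mu),$$
and put $r(I,J)=\dim E(I,J)$. This number is nondecreasing in $I$ and $J$, and it vanishes if either set is empty. It equals $\ell$ if both sets are full, because $2\varpi_i-\alpha_i\in S(\varpi_i,\varpi_i)$.

Given $\lambda,\mu$ and an integer $t\geq0$, put $I_t=\{i:x_i(\lambda)\geq t\}$ and $J_t=\{j:x_j(\mu)\geq t\}$. Define
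\begin{equation}
\label{eq:tk}
t_k=\max\{t:r(I_t,J_t)\geq k\},\qquad1\leq k\leq\ell.
\end{equation}
We will see in Section \ref{subsec:typeA} that for $\SL(n)$ this agrees with the definition in the introduction.

\begin{proposition}
\label{prop:support}
For all dominant weights $\lambda,\mu$,
$$\frac1{|S(\lambda,\mu)|}\leq\max_\nu P_{\lambda,\mu}(\nu)\leq\frac{4^{|\Phi^+|}}{|S(\lambda,\mu)|}
\quad\text{and}\quad|S(\lambda,\mu)|\asymp\prod_{k=1}^\ell(1+t_k).$$
\end{proposition}

\begin{proof}
Write $S=S(\lambda,\mu)$.

\emph{The largest atom.} The lower bound is the pigeonhole principle. For the upper bound fix $\nu^0\in S$. By Lemma \ref{lem:semigroup} and \eqref{eq:weyl}, each of the $|S|$ weights $\nu^0+\nu$, $\nu\in S$, occurs in $V_{2\lambda}\otimes V_{2\mu}$ with multiplicity at least $c_{\lambda,\mu}^{\nu^0}$ and has dimension at least $d_{\nu^0}$. Hence
$$|S|\ c_{\lambda,\mu}^{\nu^0}\ d_{\nu^0}\leq d_{2\lambda}\,d_{2\mu}\leq4^{|\Phi^+|}\,d_\lambda d_\mu.$$

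\emph{Lower bound for $|S|$.} For each $(I,J)$ fix, once and for all, finitely many triples of weights as in the definition of $E(I,J)$ whose vectors span this space. Let the integer $R\geq1$ bound all coordinates of all these weights.

For $k=1,\dots,\ell$ in turn, choose a triple $(\lambda^k,\mu^k,\nu^k)$ from the list for $(I_{t_k},J_{t_k})$ so that the vectors $\delta_k=\lambda^k+\mu^k-\nu^k$ are linearly independent. This is possible since $r(I_{t_k},J_{t_k})\geq k$.

Take integers $0\leq m_k\leq t_k/(\ell R)$. The weight $\lambda^k$ is supported where $x_i(\lambda)\geq t_k$, so $x_i(m_k\lambda^k)\leq x_i(\lambda)/\ell$ for all $i$. Thus $\lambda-\sum_km_k\lambda^k$ is dominant, and likewise $\mu-\sum_km_k\mu^k$. The sum of these two weights occurs in their tensor product, so Lemma \ref{lem:semigroup} gives $\lambda+\mu-\sum_km_k\delta_k\in S$. Consequently
$$|S|\geq(\ell R)^{-\ell}\prod_k(1+t_k).$$

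\emph{Upper bound for $|S|$.} For each $(I,J)$ fix a basis of the annihilator of $E(I,J)$ consisting of functionals with integer values on the weight lattice. The basis for $(I_{t_k+1},J_{t_k+1})$ has at least $\ell-k+1$ elements. Going through $k=\ell,\dots,1$, we can therefore choose $f_k$ in this basis so that $f_1,\dots,f_\ell$ are linearly independent.

Fix $k$. Write $\lambda=\lambda'+\lambda''$, where $\lambda'$ keeps the coordinates greater than $t_k$ and $\lambda''$ keeps the others. Split $\mu=\mu'+\mu''$ in the same way. Then
$$V_\lambda\otimes V_\mu\subseteq(V_{\lambda'}\otimes V_{\mu'})\otimes V_{\lambda''}\otimes V_{\mu''}.$$
So each $\nu\in S$ has the form $\nu'+\eta$, with $\nu'\in S(\lambda',\mu')$ and $\eta$ a weight of $V_{\lambda''}\otimes V_{\mu''}$. Since $f_k(\lambda'+\mu'-\nu')=0$ and $\norm{\lambda''},\norm{\mu''}\leq t_k$,
$$|f_k(\lambda+\mu-\nu)|=|f_k(\lambda''+\mu''-\eta)|\leq C\,t_k,$$
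where $C$ depends only on $G$. The $\ell$ integers $f_k(\lambda+\mu-\nu)$ determine $\nu$. Hence $|S|\leq\prod_k(1+2Ct_k)$.
\end{proof}

\section{The dimension of the Horn polytope}
\label{sec:horn}

Here we compute the values of $r(I,J)$ that are needed. Section \ref{subsec:stabilizers} recalls known reductions, with proofs.

\subsection{Reduction to stabilizers}
\label{subsec:stabilizers}
Let $H$ be a compact connected Lie group, with Cartan subalgebra $\ft$ and closed Weyl chamber $\ft_+$. We identify $\fh$ with its dual by an invariant scalar product. Let $X$ be a unitary $H$-module or a product of two adjoint orbits, with its moment map $\Psi\colon X\to\fh$. The set $\Delta(X)=\Psi(X)\cap\ft_+$ is semialgebraic. The following lemma is standard, cf.\ \cite{LMTW}. The symbol $\rk$ denotes the rank of a compact Lie algebra.

\begin{lemma}
\label{lem:moment}
We have $\dim\Delta(X)=\rk\fh-\min_{x\in X}\rk\fh_x$, and the minimum is attained on a dense subset of $X$.
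\end{lemma}

\begin{proof}
Let $X_0$ be the set where both $\dim\fh_x$ and $\dim\fh_{\Psi(x)}$ are minimal. It is semialgebraic, open and dense. By the principal orbit theorem, for $x\in X_0$ every isotropy algebra contains a conjugate of $\fh_x$, so $\rk\fh_x$ is minimal. Let $\sigma(x)\in\ft_+$ be the dominant conjugate of $\Psi(x)$.

Take $x\in X_0$; after conjugation, $\xi=\Psi(x)\in\ft_+$. Write $\fh_\xi=\fz\oplus\fs$, with $\fz$ the centre and $\fs$ semisimple. By the minimality of $\dim\fh_\xi$, near $x$ the map $\sigma$ stays in the open face $F$ of $\ft_+$ containing $\xi$. So $\Psi$ locally takes values in the submanifold $H\cdot F$, whose tangent space at $\xi$ is $\fz\oplus[\fh,\xi]=\fs^\perp$.

The image of $d\Psi_x$ is $\fh_x^\perp$, hence $\fs\subseteq\fh_x\subseteq\fh_\xi$. The differential $d\sigma_x$ is $d\Psi_x$ followed by the projection onto $\fz$. Its rank is therefore
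$$\dim\fz-\dim(\fz\cap\fh_x)=\rk\fh-\rk\fh_x.$$
This is the dimension of the semialgebraic set $\sigma(X_0)$, which is dense in $\Delta(X)$.
\end{proof}

Let $K$ be a maximal compact subgroup of $G$. Let $\lambda,\mu$ have supports exactly $I,J$, and let $O_\lambda,O_\mu\subset\fk$ be their orbits. The moment map on $O_\lambda\times O_\mu$ is $(A,B)\mapsto A+B$. We use the following classical theorem (Mumford's appendix to \cite{Nes}; \cite{Bri}): \emph{the set $\Delta(O_\lambda\times O_\mu)$ is a convex polytope, the Horn polytope, and it is the closure of\/ $\bigcup_{k\geq1}\frac1kS(k\lambda,k\mu)$.}

The affine hull of this polytope is $\lambda+\mu+E(I,J)$. Indeed, one inclusion is clear. For the other, let $\delta=\lambda'+\mu'-\nu'$ be one of the vectors spanning $E(I,J)$. For large $k$ the weights $k\lambda-\lambda'$ and $k\mu-\mu'$ are dominant, so $k(\lambda+\mu)-\delta\in S(k\lambda,k\mu)$ by Lemma \ref{lem:semigroup}. Lemma \ref{lem:moment} now gives
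\begin{equation}
\label{eq:centralizer}
r(I,J)=\ell-\min_{A\in O_\lambda,\ B\in O_\mu}\rk(\fk_A\cap\fk_B).
\end{equation}

Next comes the compact form of Panyushev's reduction \cite{Pan}. Let $H=K_\lambda\cap K_\mu$. It is connected, and its roots are those involving no $\alpha_i$ with $i\in I\cup J$. Let $\fn$ be the sum of the root spaces of the positive roots which involve some $\alpha_i$, $i\in I$, and also some $\alpha_j$, $j\in J$. The normal space to the $K$-orbit of $(\lambda,\mu)$ is $\fk/(\fk_\lambda+\fk_\mu)$, which is isomorphic to $\fn$ as a real $H$-module. By the slice theorem, \eqref{eq:centralizer} and Lemma \ref{lem:moment},
\begin{equation}
\label{eq:slice}
r(I,J)=\ell-\min_{v\in\fn}\rk\fh_v=\dim\Delta(\fn).
\end{equation}

\begin{lemma}
\label{lem:test}
\emph{(a)} If $\fn$ has $k$ linearly independent roots, no two of which differ by a root of $H$, then $r(I,J)\geq k$.

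\emph{(b)} If each vector of $\fn$ is $H$-conjugate to a linear combination of $k$ root vectors, then $r(I,J)\leq k$.
\end{lemma}

\begin{proof}
(a) Let $v=\sum_sz_se_{\beta_s}$ be a combination of the corresponding unit root vectors. Then $\langle Yv,v\rangle=0$ for each root vector $Y$ of $H$. So $\Psi(v)$ lies in $\ft$ and equals $\sum_s|z_s|^2\beta_s$, up to a fixed normalization. These points fill a $k$-dimensional cone, which is covered by the finitely many Weyl translates of $\Delta(\fn)$.

(b) Such a combination is fixed by a torus of dimension at least $\ell-k$.
\end{proof}

\subsection{Linear groups}
\label{subsec:typeA}

\begin{proposition}
\label{prop:typeA}
Let $G=\SL(n)$, and let $I$ and $J$ cut $\{1,\dots,n\}$ into intervals of lengths $p=(p_1,\dots,p_a)$ and $q=(q_1,\dots,q_b)$. Then $r(I,J)$ equals the right-hand side of \eqref{eq:r}.
\end{proposition}

\begin{proof}
A pair $(A,B)$ in \eqref{eq:centralizer} amounts to two orthogonal decompositions $\C^n=\bigoplus X_i=\bigoplus Y_j$ into eigenspaces, of dimensions $p_i$ and $q_j$. By Schur's lemma, the rank of the common centralizer in $\mathfrak u(n)$ is the number of irreducible summands of $\C^n$ under $(A,B)$, counted with multiplicity. Thus $r(I,J)=n-s$, where $s$ is the least possible number of summands. If $a=1$ or $b=1$, then $s=n$. Assume $a,b\geq2$.

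\emph{Reduction.} Suppose that $p_i+q_j>n$. Then a line in $X_i\cap Y_j$ always splits off, and conversely such a line can be added to any pair of decompositions. So lowering $p_i$, $q_j$ and $n$ by one lowers $s$ by one, and preserves $n-s$.

It also preserves the right-hand side of \eqref{eq:r}. Indeed, $p_i,q_j\geq2$, so $a$ and $b$ do not change. For $i'\neq i$ and $j'\neq j$ we have
$$p_{i'}<q_j,\qquad q_{j'}<p_i,\qquad p_{i'}+q_{j'}<n.$$
Hence the minimum in \eqref{eq:r} is unchanged. In the sum, the term $(i,j)$ drops by one and the other terms are unchanged. By induction we may assume that $\max p+\max q\leq n$.

\emph{The case $a=b=2$.} Now all $p_i$ and $q_j$ equal $n/2$. An irreducible pair of orthogonal projections acts in dimension at most $2$, and we can arrange that all summands have dimension $2$. So $s=n/2$, as required.

\emph{The remaining case.} We must find an irreducible pair. The decompositions of type $p$ form a manifold of real dimension $\delta(p)=(\sum p_i)^2-\sum p_i^2$. An invariant subspace of dimension $k$, with $0<k<n$, induces splittings $p=p'+p''$ and $q=q'+q''$ with $\sum p'_i=\sum q'_j=k$. The pairs with a given splitting form the smooth image of a manifold of dimension
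\begin{multline*}
2k(n-k)+\delta(p')+\delta(p'')+\delta(q')+\delta(q'')\\
=\delta(p)+\delta(q)-2\big[k(n-k)-p'\cdot p''-q'\cdot q''\big].
\end{multline*}
It suffices to show that the bracket is positive.

Put $\theta=k/n$, $u_i=p'_i/k$, $v_i=p''_i/(n-k)$ and $w_i=(1-\theta)u_i+\theta v_i$. The $w_i$ are positive and add up to $1$. Since $p_i/n=\theta u_i+(1-\theta)v_i$, we have
$$\frac{p_i}n\,w_i=u_iv_i+\theta(1-\theta)(u_i-v_i)^2.$$
Therefore
$$\frac{p'\cdot p''}{k(n-k)}\leq\sum_i\frac{p_i}n\,w_i\leq\frac{\max p}n,$$
with equality only if all $p_i$ are equal. The same holds for $q$. So the bracket is nonnegative, and it can vanish only if $1/a+1/b=1$. That would force $a=b=2$.
\end{proof}

\subsection{Simple groups}

\begin{proposition}
\label{prop:kappa}
If $G$ is simple, then $\min_{i,j}r(\{i\},\{j\})=\kappa$.
\end{proposition}

\begin{proof}
\emph{Lower bound.} We apply Lemma \ref{lem:test}(a) to the roots in the following table. A string of digits lists the coefficients of the simple roots.
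{\small
$$\begin{array}{l|l|l}
G&\{i,j\}&\text{roots}\\ \hline
A_\ell,D_\ell&\text{any}&\text{the highest root}\\
B_\ell&\neq\{1\}&e_1,\ e_1+e_2\\
&=\{1\}&e_1-e_2,\ e_1+e_2\\
C_\ell&\neq\{\ell\}&2e_1,\ e_1+e_\ell\\
&=\{\ell\}&2e_1,\ 2e_2\\
G_2&\text{any}&11,\ 32\\
E_6&\text{any}&112211,\ 111221\\
E_7&\not\ni1&1122111,\ 1112211,\ 0112221\\
&\ni1&1122111,\ 1112211,\ 2234321\\
E_8&\not\ni8&12233211,\ 11233221,\ 12232221,\ 12243210\\
&\ni8&12233211,\ 11233221,\ 12232221,\ 23465432\\
F_4&\subseteq\{1,2\}&1100,\ 1120,\ 1122,\ 1342\\
&\ni3\text{ or }=\{2,4\}&1111,\ 1122,\ 1231,\ 1342\\
&=\{1,4\}&1111,\ 1122,\ 1342,\ 2342
\end{array}$$}%
In each line the roots are linearly independent and involve both $\alpha_i$ and $\alpha_j$. Any two of them either differ in the coefficient of $\alpha_i$ or $\alpha_j$, or have the same height, or are congruent modulo twice the root lattice. In none of these cases is the difference a root of $H$.

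The table omits only $F_4$ with $i=j=4$. There $\fh=\mathfrak{so}(7)\oplus\mathfrak u(1)$ and $\fn=\C^8\oplus\C^7$, the sum of the spin and vector modules, with central weights $1$ and $2$. Take a vector of $\C^7$ whose real and imaginary parts are orthogonal, nonzero and of different lengths. The invariant quadratic form does not vanish on it, so its stabilizer lies in $\mathfrak{so}(7)$ and equals $\mathfrak{so}(5)\cong\mathfrak{sp}(2)$. This algebra acts on $\C^8$ as on $\mathbb H^2\oplus\mathbb H^2$, and a basis of $\mathbb H^2$ has zero stabilizer. Hence $r=4$ by \eqref{eq:slice}.

\emph{Upper bound.} For $G_2$ and $F_4$ we have $\kappa=\ell$ and there is nothing to prove. In the next three cases we use Lemma \ref{lem:test}(b).
\begin{itemize}
\item For $A_\ell$ with $i=j=1$, and for $D_\ell$ with $(i,j)=(1,\ell)$, the group $H$ is transitive on the unit sphere of $\fn$, which is $\C^\ell$ or $\C^{\ell-1}$ respectively. So $r\leq1$.
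\item For $C_\ell$ with $i=j=1$, we have $\fn=\C^{2\ell-2}\oplus\C$, and $\operatorname{Sp}(\ell-1)$ is transitive on the unit sphere of the first summand. So $r\leq2$.
\item For $B_\ell$ and $E_6$ with $i=j=1$, and for $E_7$ with $i=j=7$, the module $\fn$ is the isotropy module of a Hermitian symmetric space of rank $2$, $2$, $3$ respectively. Each vector is conjugate into the span of that many strongly orthogonal root vectors \cite[Chapter VIII, \S7]{Hel}.
\end{itemize}

Finally take $E_8$ with $i=j=8$. As an $\mathfrak e_7$-module, $\fn=\C^{56}\oplus\C$. The first summand, viewed as a real module, is the tangent space of the symmetric space EIX, whose isotropy algebra is $\mathfrak e_7\oplus\mathfrak{su}(2)$. The centralizer of a Cartan subspace in this algebra is $\mathfrak{so}(8)$ \cite[Appendix C]{Kna}. Being simple of dimension $28$, it lies in $\mathfrak e_7$. Every tangent vector lies in a Cartan subspace, so $\rk\fh_v\geq4$ for all $v\in\fn$. By \eqref{eq:slice}, $r\leq4$.
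\end{proof}

\section{Proofs of the remaining results}
\label{sec:remaining}

\subsection{Isotypic components}

\begin{proof}[Proof of Theorem \ref{thm:pair}]
Combine Propositions \ref{prop:support} and \ref{prop:typeA}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gaps}]
Choose $j$ with $x_j(\mu)=\norm\mu$. By Pieri's rule for $\Lambda^i\C^n\otimes\Lambda^j\C^n$, the space $E(\{i\},\{j\})$ contains the sum of the simple roots with indices between $i$ and $j$, inclusive. As $i$ varies, these $n-1$ vectors are linearly independent. So $r(I_t,J_t)\geq|I_t|$ for $t\leq\norm\mu$. Since $\norm\lambda\leq\norm\mu$, the number $t_k$ is at least the $k$-th largest of the $x_i(\lambda)$. Now apply Theorem \ref{thm:pair}.
\end{proof}

\begin{proof}[Proof of inequality \eqref{eq:simple}]
For $t=\min(\norm\lambda,\norm\mu)$ both $I_t$ and $J_t$ are nonempty. Proposition \ref{prop:kappa} gives $t_1,\dots,t_\kappa\geq t$, and Proposition \ref{prop:support} applies.
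\end{proof}

\subsection{Irreducible components}

\begin{proof}[Proof of Theorem \ref{thm:irreducible}]
Write $S=S(\lambda,\mu)$, and let $d^*$ and $c^*$ be the two maxima. We first check that for $i<j$
\begin{equation}
\label{eq:spread}
\max_{\nu\in S}(\nu_i-\nu_j)=\nu_i^+-\nu_j^-.
\end{equation}
Each $\nu\in S$ lies in the Horn polytope, so Weyl's eigenvalue inequalities give $\nu_i\leq\nu_i^+$ and $\nu_j\geq\nu_j^-$ (see \cite{Ful}). Conversely, let $w$ be the permutation which reverses each of the disjoint intervals $[1,i]$ and $[j,n]$. The first $i$ entries of $\lambda+w\mu$ are at least $\nu_i^+$, and the last $n-j+1$ entries are at most $\nu_j^-$. By the PRV theorem \cite{Kum,Mat}, the decreasing rearrangement of $\lambda+w\mu$ belongs to $S$. This proves \eqref{eq:spread}. In particular $d^*\leq D(\lambda,\mu)$.

Let $\nu^k\in S$ maximize $\nu_k-\nu_{k+1}$, and put $\sigma=\nu^1+\dots+\nu^{n-1}$. Then $\sigma_i-\sigma_j\geq\nu_i-\nu_j$ for all $\nu\in S$ and $i<j$. By \eqref{eq:spread},
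$$d_\sigma\geq D(\lambda,\mu)\Big/\prod_{i<j}(j-i).$$

Let $\nu^0$ have multiplicity $c^*$. By Lemma \ref{lem:semigroup}, the $|S|$ weights $\nu^0+\sigma+\nu$, $\nu\in S$, occur in $V_{(n+1)\lambda}\otimes V_{(n+1)\mu}$ with multiplicity at least $c^*$. Using \eqref{eq:weyl} we get
$$|S|\,c^*d_\sigma\leq(n+1)^{n(n-1)}\,d_\lambda d_\mu\leq(n+1)^{n(n-1)}\,|S|\,c^*d^*.$$
It follows that $d^*\asymp D(\lambda,\mu)$ and $|S|\,c^*D(\lambda,\mu)\asymp d_\lambda d_\mu$. Theorem \ref{thm:pair} completes the proof.
\end{proof}

\subsection{Beurling-Fourier algebras}

\begin{proof}[Proof of Theorem \ref{thm:BF}]
We follow the method of \cite{GLSS}. Let $\Gamma$ be the comultiplication of $\VN(K)$. Let $T\in\VN(K)\overline\otimes\VN(K)$ act on the $\nu$-isotypic component of $\lambda\otimes\mu$ by the scalar $(d_\nu/d_\lambda d_\mu)^\alpha$. The adjoint of the multiplication of $A(K,\omega_\alpha)$ is identified with $X\mapsto\Gamma(X)T$. By Blecher's theorem \cite{Ble}, it suffices that this map be completely bounded into the extended Haagerup product $\VN(K)\otimes_{eh}\VN(K)$.

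We use the following case of the multiplier theorem of \cite[Section 2.2]{GLSS}. \emph{If $a=(a_\lambda)$ is a central element with $\sum_\lambda d_\lambda^2a_\lambda^2<\infty$, then $Y\mapsto Y(a\otimes1)$ and $Y\mapsto(1\otimes a)Y$ are completely bounded from $\VN(K)\overline\otimes\VN(K)$ to $\VN(K)\otimes_{eh}\VN(K)$.}

Suppose that such an $a$, with all $a_\lambda>0$, satisfies
\begin{equation}
\label{eq:split}
P_{\lambda,\mu}(\nu)^\alpha\leq C\,(a_\lambda+a_\mu)\qquad\text{for all }\lambda,\mu,\nu.
\end{equation}
Then $T=T'(a\otimes1+1\otimes a)$ with $T'$ bounded. Hence
$$\Gamma(X)T=\Gamma(X)T'(a\otimes1)+(1\otimes a)\Gamma(X)T'$$
is completely bounded as a function of $X$. It remains to choose $a$.

In case (1) take $a_\lambda=\prod_i(1+x_i(\lambda))^{-\alpha}$. Then \eqref{eq:split} follows from Corollary \ref{cor:gaps} and the symmetry in $\lambda,\mu$. Weyl's formula gives $d_\lambda\leq\prod_i(1+x_i(\lambda))^{i(n-i)}$. So $\sum d_\lambda^2a_\lambda^2$ converges when $2\alpha>2i(n-i)+1$ for every $i$.

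In case (2) the irreducible representations of $K$ are among those of its universal cover. Take $a_\lambda=(1+\norm\lambda)^{-\kappa\alpha}$, so that \eqref{eq:split} follows from \eqref{eq:simple}. There are $O(m^{\ell-1})$ weights with $1+\norm\lambda=m$, each of dimension $O(m^{|\Phi^+|})$. The series converges when $2\kappa\alpha>2|\Phi^+|+\ell=\dim K$.
\end{proof}

\section{Saturation of the bounds}
\label{sec:saturation}

The two propositions below complete the proofs of Theorems \ref{thm:main} and \ref{thm:simple}.

\begin{proposition}
Equality holds in \eqref{eq:main} for $\lambda=(N,0,\dots,0)$, $\mu=(0,\dots,0,-M)$ and $\nu=\lambda+\mu$.
\end{proposition}

\begin{proof}
If $NM=0$, both sides equal $1$. Otherwise Pieri's rule gives
$$\Sym^N\C^n\otimes(\Sym^M\C^n)^*\cong V_\nu\oplus\big(\Sym^{N-1}\C^n\otimes(\Sym^{M-1}\C^n)^*\big),$$
and $\dim\Sym^{N-1}\C^n/\dim\Sym^N\C^n=N/(N+n-1)$.
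\end{proof}

The right-hand side of \eqref{eq:main} equals
$$\frac{(n-1)(N+M+n-1)}{(N+n-1)(M+n-1)}.$$
This is at most $(n-1)(1/N+1/M)$, and the ratio of the two expressions tends to $1$ as $N=M\to\infty$. So $C_n=n-1$ is the best constant in \eqref{eq:CLS}. Since $c_{\lambda,\mu}^\nu=1$ in the example, \eqref{eq:main} is also the best bound for irreducible components.

\begin{proposition}
For each simple $G$ there are $i,j$ such that for all $N,M\geq0$
$$\max_\nu P_{N\varpi_i,M\varpi_j}(\nu)\asymp\big(1+\min(N,M)\big)^{-\kappa}.$$
\end{proposition}

\begin{proof}
Take $i,j$ with $r(\{i\},\{j\})=\kappa$. In \eqref{eq:tk} we have $t_k=\min(N,M)$ for $k\leq\kappa$, and $t_k=0$ for $k>\kappa$. Apply Proposition \ref{prop:support}.
\end{proof}

Pairs far from saturation are covered by Theorems \ref{thm:pair} and \ref{thm:irreducible}. For example, let $\lambda=\mu=N\cdot(n-1,\dots,1,0)$ in $\GL(n)$. Then every $t_k$ equals $N$. The largest atom has order $N^{-(n-1)}$, and the largest isotypic component has dimension of order $N^{(n-1)^2}$. For $n=4$ this is the order $N^9$ given in the last section of the arXiv version of \cite{CLS}. For $n=3$ it is $N^4$, which corrects the order $N^5$ stated there.

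\begin{thebibliography}{LMTW98}

\bibitem[Ble95]{Ble} D.~P. Blecher, \emph{A completely bounded characterization of operator algebras}, Math. Ann. \textbf{303} (1995), 227--239.

\bibitem[Bou68]{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, Paris, 1968.

\bibitem[Bri87]{Bri} M.~Brion, \emph{Sur l'image de l'application moment}, Lecture Notes in Math. \textbf{1296}, Springer, 1987, 177--192.

\bibitem[CL\'S14]{CLS} B.~Collins, H.~H. Lee and P.~\'Sniady, \emph{Dimensions of components of tensor products of representations of linear groups with applications to Beurling-Fourier algebras}, Studia Math. \textbf{220} (2014), 221--241; arXiv:1210.6907.

\bibitem[Ful00]{Ful} W.~Fulton, \emph{Eigenvalues, invariant factors, highest weights, and Schubert calculus}, Bull. Amer. Math. Soc. \textbf{37} (2000), 209--249.

\bibitem[GLM12]{GLM} R.~Guralnick, M.~Larsen and C.~Manack, \emph{Low degree representations of simple Lie groups}, Proc. Amer. Math. Soc. \textbf{140} (2012), 1823--1834.

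\bibitem[GLSS15]{GLSS} M.~Ghandehari, H.~H. Lee, E.~Samei and N.~Spronk, \emph{Some Beurling-Fourier algebras on compact groups are operator algebras}, Trans. Amer. Math. Soc. \textbf{367} (2015), 7029--7059; arXiv:1208.4835.

\bibitem[Hel78]{Hel} S.~Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

\bibitem[Kna02]{Kna} A.~W. Knapp, \emph{Lie groups beyond an introduction}, 2nd ed., Birkh\"auser, 2002.

\bibitem[Kum88]{Kum} S.~Kumar, \emph{Proof of the Parthasarathy-Ranga Rao-Varadarajan conjecture}, Invent. Math. \textbf{93} (1988), 117--130.

\bibitem[LMTW98]{LMTW} E.~Lerman, E.~Meinrenken, S.~Tolman and C.~Woodward, \emph{Non-abelian convexity by symplectic cuts}, Topology \textbf{37} (1998), 245--259.

\bibitem[Mat89]{Mat} O.~Mathieu, \emph{Construction d'un groupe de Kac-Moody et applications}, Compositio Math. \textbf{69} (1989), 37--60.

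\bibitem[Nes84]{Nes} L.~Ness, \emph{A stratification of the null cone via the moment map}, with an appendix by D.~Mumford, Amer. J. Math. \textbf{106} (1984), 1281--1329.

\bibitem[Oko96]{Oko} A.~Okounkov, \emph{Brunn-Minkowski inequality for multiplicities}, Invent. Math. \textbf{125} (1996), 405--411.

\bibitem[Pan93]{Pan} D.~I. Panyushev, \emph{Complexity and rank of double cones and tensor product decompositions}, Comment. Math. Helv. \textbf{68} (1993), 455--468.

\bibitem[PPY19]{PPY} I.~Pak, G.~Panova and D.~Yeliussizov, \emph{On the largest Kronecker and Littlewood-Richardson coefficients}, J. Combin. Theory Ser. A \textbf{165} (2019), 44--77.

\bibitem[PS26]{PS} I.~Pak and D.~Soskin, \emph{On the largest Littlewood-Richardson coefficient}, arXiv:2608.03281.

\bibitem[Ret22]{Ret} A.-M. Retegan, \emph{Minimum codimension of eigenspaces in irreducible representations of simple linear algebraic groups}, arXiv:2212.03643.

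\bibitem[Sim91]{Sim} C.~T. Simpson, \emph{Products of matrices}, in: Differential geometry, global analysis, and topology, CMS Conf. Proc. \textbf{12}, Amer. Math. Soc., 1991, 157--185.

\end{thebibliography}

\end{document}
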